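# Measured spectral homology and the derivations of CSL algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define a homology theory for an arbitrary commutative subspace lattice on a separable Hilbert space. Its chains are measures, and it can be calculated for infinite tensor products. If a weak star closed algebra contains a masa, then each of its weak star continuous derivations has periods on the first homology group of the invariant lattice. We show that the periods vanish exactly when the derivation is a point weak star limit of inner derivations plus a derivation which annihilates Arveson's minimal algebra. Consequently Power's vanishing theorem for completely distributive lattices extends to every synthetic lattice. Without synthesis it fails. We also determine when limits of inner derivations are inner, and in the completely distributive case we identify the first essential Hochschild cohomology group exactly.

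## 1. Introduction

One expects the outer derivations of a reflexive algebra to be visible in its lattice of invariant projections. Nest algebras have none (Christensen [3], Lance [12]). For a digraph algebra they are classified by the first cohomology of a finite simplicial complex (Gerstenhaber and Schack [5]). Infinite tridiagonal algebras have outer derivations although their complexes are contractible (Gilfeather, Hopenwasser and Larson [7]).

Power [13] reconciled these facts for algebras $\mathcal A$ whose lattice is commutative and completely distributive. He built spectral homology groups $H^{sp}_*(\mathcal A)$ from the meet-irreducible projections. He also introduced the group $\mathrm{Hoch}^1_{ess}(\mathcal A)$ of weak star continuous derivations modulo point weak star limits of inner ones, and proved that

$$H_1^{sp}(\mathcal A)=0\ \Rightarrow\ \mathrm{Hoch}^1_{ess}(\mathcal A)=0 .$$

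He asked for a theory valid for general commutative subspace lattices (CSLs), and in particular for one which could handle infinite tensor products. The difficulty is that a general CSL may have no meet-irreducible elements, and its algebra may have no rank one operators.

In this paper we define groups $H_*^{ms}(\mathcal L)$, the *measured spectral homology*, for every separably acting CSL $\mathcal L$. Let $\mathcal A$ be any weak star closed algebra which contains a masa and has lattice $\mathcal L$. The main result is an exact sequence

$$0\to Z^1_0(\mathcal A)\to \mathrm{Hoch}^1_{ess}(\mathcal A)\to \mathrm{Hom}(H_1^{ms}(\mathcal L),\mathbb C),$$

where $Z^1_0(\mathcal A)$ consists of the weak star continuous derivations vanishing on Arveson's minimal algebra. In particular

$$\mathcal L\ \text{synthetic and}\ H_1^{ms}(\mathcal L)=0\ \Rightarrow\ \mathrm{Hoch}^1_{ess}(\mathrm{Alg}\,\mathcal L)=0 .$$

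This contains the implication above. The synthetic lattices also include all lattices of finite width and all infinite tensor products of completely distributive lattices.

We show further that limits of inner derivations are always inner precisely when $\mathcal L$ has finite diameter. Thus a weak star continuous derivation can be outer for only three reasons: a nonzero period, a failure of synthesis, or infinite diameter. Each occurs without the others. As a sample calculation, for the infinite tensor power of the 4-cycle digraph algebra, the weak star continuous derivations modulo the inner ones form a copy of $\ell^1$.

The main ingredient of the proof is Theorem 2.5. An operator $T\in\mathrm{Alg}\,\mathcal L$ need not have a measure as its kernel. Nevertheless every matrix coefficient of the commutators $fT-Tf$, for $f\in\mathcal L''$, is reproduced by a measure on the graph of the order, with a uniform bound on its marginals. This replaces approximation by digraph subalgebras.

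Several ideas are borrowed. Measures as chains go back to Thurston [16], $\ell^1$ chains to Gromov [8], and invariant measures as cycles to Schwartzman [15]. Inequality (2.2) is Hajłasz's notion of a gradient [10]. Aaronson [1] used network flows to imitate the action of a unitary matrix. Example 4.8 builds on Arveson's use [2] of Schwartz's sphere [14].

Hilbert spaces are separable throughout. Terminology follows Davidson [4].

## 2. Spectral models

Let $\mathcal L$ be a CSL on $H$. Fix a unit separating vector $e$ for the core $\mathcal L''$, and let $F\in\mathcal L'$ be the projection onto $[\mathcal L''e]$. A strongly dense sequence $(D_n)$ in $\mathcal L$ has a joint spectral measure on $X=\{0,1\}^{\mathbb N}$, with $D_n$ corresponding to $\{x_n=0\}$. If $m$ is the probability measure given by $e$, then

$$\mathcal L''=L^\infty(X,m),\qquad FH=L^2(X,m),$$

and $\mathcal L$ consists of the decreasing Borel sets for the coordinatewise order [2]. We use the same letter for a Borel set and its projection.

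More generally, a *model* for $\mathcal L$ is a standard probability space with these properties, whose partial order is determined by countably many decreasing Borel sets. Every model embeds in the compact model above, which we use in proofs. Any two models are order isomorphic off null sets, with equivalent measures, so the chain complex below does not depend on the model.

The *load* of a complex measure $\gamma$ on $X^{n+1}$ is the sum of the $n+1$ marginals of $|\gamma|$. An *$n$-chain* is a complex measure carried by $\{x_0\le\dots\le x_n\}$ whose load is absolutely continuous with respect to $m$. The $n$-chains form a Banach space $C_n$ in the total variation norm. For $f\in L^\infty(m)$ and $\gamma\in C_1$ put

$$\nabla f(\gamma)=\int (f(x)-f(y))\,d\gamma(x,y).$$

A 1-chain whose load has bounded density defines a *pseudo-integral operator* on $L^2(m)$ by

$$\langle T_\gamma\xi,\eta\rangle=\int \xi(y)\overline{\eta(x)}\,d\gamma(x,y).$$

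Its norm is at most the supremum of that density. Let $\mathcal P$ be the weak star closure of these operators.

**Theorem 2.1** (Arveson [2]; see also [4, Chapter 22]). *Among the weak star closed algebras which contain a masa and have lattice $\mathcal L$ there is a smallest one, $\mathcal A_{\min}$, and it contains $\mathcal L'$. For the lattice $\mathcal LF$ on $L^2(m)$ this algebra is $\mathcal P$.*

The lattice is *synthetic* if $\mathcal A_{\min}=\mathrm{Alg}\,\mathcal L$. Finite width lattices and completely distributive lattices are synthetic [2], [4, Chapter 23].

**Proposition 2.2.** *$\mathcal A_{\min}$ is the weak star closed span of $\mathcal L'\mathcal P\mathcal L'$.*

*Proof.* The algebra $F\mathcal A_{\min}F$ contains a masa of $B(FH)$ and has lattice $\mathcal LF$, so it contains $\mathcal P$. Conversely, the span in question is an algebra, since $F\mathcal L'F=L^\infty(m)F$. It contains $\mathcal L'$, since $F$ has central support $I$. Its invariant projections therefore lie in the core, and they are exactly those of $\mathcal L$. So it contains $\mathcal A_{\min}$. $\square$

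**Lemma 2.3.** *Let $\gamma\in C_1$, and let $p_0,p_1$ be the densities of the marginals of $|\gamma|$. Then*

$$\langle S_\gamma\xi,\eta\rangle=\int \frac{\xi(y)\overline{\eta(x)}}{\sqrt{p_0(x)p_1(y)}}\,d\gamma(x,y)$$

*defines a contraction $S_\gamma\in\mathcal P$. For $f,g\in L^\infty(m)$ we have $\langle fS_\gamma g\sqrt{p_1},\sqrt{p_0}\rangle=\int f(x)g(y)\,d\gamma$.*

*Proof.* The norm bound is the Cauchy–Schwarz inequality, and the identity is immediate. Cutting $S_\gamma$ on the left by $\{1/r\le p_0\le r\}$ and on the right by $\{1/r\le p_1\le r\}$ gives pseudo-integral operators. These converge weak star to $S_\gamma$ as $r\to\infty$. $\square$

Write $\gamma_k\to\gamma$ if the loads of the $\gamma_k$ have uniformly integrable densities and $\gamma_k(B)\to\gamma(B)$ for every Borel box $B=E_0\times\dots\times E_n$. By uniform integrability it suffices to test boxes whose sides lie in a generating algebra of sets.

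**Lemma 2.4.** *In the compact model, a sequence of measures on $X^{n+1}$ with uniformly integrable loads has a subsequence converging both weak star and in the sense above. The load of the limit is dominated by a weak $L^1$ limit of the loads.*

*Proof.* Pass to a subsequence along which $\gamma_k$ and $|\gamma_k|$ converge weak star, to $\gamma$ and $\sigma$ say, and the load densities converge weakly in $L^1(m)$. Then $|\gamma|\le\sigma$, and there is convergence on clopen boxes. $\square$

The next theorem is the key to the main result. It requires no synthesis.

**Theorem 2.5.** *There is an absolute constant $K$ with the following property. Let $\omega$ be a weak star continuous functional of norm one on $B(H)$. Then there is a probability measure $\nu$, equivalent to $m$, such that for every $T\in\mathrm{Alg}\,\mathcal L$ there is a 1-chain $\gamma$ with*

$$\omega(fT-Tf)=\nabla f(\gamma)\qquad(f\in L^\infty(m)),\tag{2.1}$$

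*whose load has a $\nu$-density of norm at most $K\|T\|$ in $L^{3/2}(\nu)$.*

*Proof.* Write $\omega=\sum_j\langle\,\cdot\,\xi_j,\eta_j\rangle$ with $\sum\|\xi_j\|^2=\sum\|\eta_j\|^2=1$, and set

$$3\nu(E)=m(E)+\sum_j\|E\xi_j\|^2+\sum_j\|E\eta_j\|^2 .$$

Then $|\omega(ES)|$ and $|\omega(SE)|$ are at most $\|S\|\sqrt{3\nu(E)}$ for every operator $S$.

Assume that $\|T\|\le1$. Fix $k$, and let $Y$ be the set of $a\in\{0,1\}^k$ whose cylinder $E_a$ is not null. Then $E_aTE_b=0$ unless $a\le b$. Regard functions on $Y$ as functions on $X$. For real $f$ on $Y$, let $q(f)$ be the infimum of $\|g\|_{L^3(\nu)}$ over the functions $g\ge0$ on $Y$ satisfying

$$|f(a)-f(b)|\le g(a)+g(b)\qquad(a\le b).\tag{2.2}$$

*Step 1. There is an absolute constant $K_0$ with $|\omega([f,T])|\le K_0\,q(f)$.*

Suppose first that an operator $S$ satisfies $E_aSE_b=0$ whenever $|f(a)-f(b)|>r$. Then $S$ is block tridiagonal for the spectral projections of $h=\lfloor f/r\rfloor$, so $\|[h,S]\|\le2\|S\|$. Since $|f-rh-r/2|\le r/2$, we obtain $\|[f,S]\|\le3r\|S\|$.

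Now let $g$ satisfy (2.2) with $\|g\|_3\le1$. Put $P_{-1}=0$, and for $j\ge0$ put

$$P_j=\{g\le2^j\},\qquad Q_j=P_j-P_{j-1},\qquad R_j=P_j[f,T]P_j .$$

The preceding estimate, applied to $P_jTP_j$, gives $\|R_j\|\le6\cdot2^j$. Chebyshev's inequality gives $\nu(Q_j)\le8^{1-j}$. Since $[f,T]$ is the finite sum $\sum_j(Q_jR_j+P_{j-1}R_jQ_j)$,

$$|\omega([f,T])|\le\sum_{j\ge0}12\cdot2^j\,(3\cdot8^{1-j})^{1/2}=K_0<\infty .$$

The claim follows by homogeneity.

*Step 2. Duality on $Y$.*

Let $\Gamma$ be the compact convex set of real measures on $\{(a,b)\in Y^2:a\le b\}$ whose load has $\nu$-density in the unit ball of $L^{3/2}(\nu)$. Fix $u\ge0$ on $Y$, and consider the maximum of $\sum\gamma(a,b)|f(a)-f(b)|$ over positive $\gamma$ with load at most $u\nu$. By linear programming duality this equals the minimum of $\int gu\,d\nu$ over all $g\ge0$ satisfying (2.2).

Maximise over the positive $u$ in the unit ball of $L^{3/2}(\nu)$ and apply the minimax theorem. Since the signs of $\gamma\in\Gamma$ may be chosen freely, the result is

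$$\max_{\gamma\in\Gamma}\nabla f(\gamma)=q(f).$$

By Step 1 and the separation theorem, the real and imaginary parts of $f\mapsto\omega([f,T])$ each have the form $f\mapsto\nabla f(\gamma)$ with $\gamma\in K_0\Gamma$. Combining them gives a complex measure $\gamma$ on $\{a\le b\}$ which satisfies (2.1) for all functions on $Y$.

*Step 3. Passage to the limit.*

Let $\nu_a$ be the normalised restriction of $\nu$ to $E_a$, and put $\gamma_k=\sum\gamma(a,b)\,\nu_a\otimes\nu_b$. The load densities of the $\gamma_k$ have norm at most $K=2K_0$ in $L^{3/2}(\nu)$, so they are uniformly integrable. Lemma 2.4 gives a subsequential limit with the same bound.

For each $l$, the limit is carried by the clopen set where $x_i\le y_i$ for all $i\le l$. Hence it is a 1-chain. It satisfies (2.1) for cylinder functions, and both sides of (2.1) are weak star continuous in $f$. $\square$

## 3. Measured Spectral Homology

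Let $\partial:C_n\to C_{n-1}$ be the alternating sum of the images of a measure under the maps which omit one coordinate. Let $Z_n$ be its kernel, and let $B_n=\partial C_{n+1}$.

An *$n$-cocycle* is a linear functional $c$ on $C_n$ which vanishes on $B_n$ and satisfies $c(\gamma_k)\to c(\gamma)$ whenever $\gamma_k\to\gamma$. Norm convergence implies convergence in this sense, so cocycles are bounded. The values of a cocycle on $Z_n$ are its *periods*. For example, $\nabla f$ is a 1-cocycle with zero periods.

**Definition 3.1.** The *measured spectral homology* of $\mathcal L$ is $H_n^{ms}(\mathcal L)=Z_n/\overline B_n$, where $\overline B_n$ is the space of cycles annihilated by every $n$-cocycle.

These groups depend only on $\mathcal L$ as a sublattice of its core, so they are unchanged by ampliation.

**Proposition 3.2.** *If the model is a finite partially ordered set, then $H_*^{ms}(\mathcal L)$ is its simplicial homology with complex coefficients. If the model is countable, then $H_*^{ms}(\mathcal L)$ is the reduced $\ell^1$ homology of its nerve.*

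*Proof.* Discard the null points. Then $C_*$ is the $\ell^1$ chain complex of the nerve. Uniformly integrable loads are uniformly small outside a finite set, so our convergence is norm convergence. Hence $\overline B_n$ is the norm closure of $B_n$. $\square$

**Lemma 3.3.** *Let $c$ be a bounded functional on $C_1$ which vanishes on $B_1$.*

*(i) Suppose that $m(E')>0$ and that $E\times E'$ or $E'\times E$ lies in the graph of the order. Then there is $f\in L^\infty(m)$ such that $c=\nabla f$ on the chains carried by $E\times E$.*

*(ii) Suppose that $L\in\mathcal L$ and that $c=\nabla f=\nabla f'$ on the chains carried by $L\times L$. Then every spectral projection of $(f-f')|_L$ belongs to $\mathcal L$.*

*Proof.* (i) We treat $E\times E'$, the other case being symmetric. Take a probability measure $\beta\ll m$ on $E'$, and let $f$ represent the functional $\alpha\mapsto c(\alpha\otimes\beta)$ on $L^1(E)$. If $\gamma$ has marginals $\gamma_0,\gamma_1$, then

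$$\partial(\gamma\otimes\beta)=\gamma_1\otimes\beta-\gamma_0\otimes\beta+\gamma .$$

Apply $c$.

(ii) For each such chain, $f-f'$ takes the same value at $x$ and at $y$ almost everywhere. So its spectral projections within $L$ are invariant for every $T_\gamma$. Now use Theorem 2.1. $\square$

Suppose now that $\mathcal L$ is completely distributive, and put $L_-=\sup\{M\in\mathcal L:M\not\ge L\}$. We use three standard facts [4, Chapter 23], [6].

- The supremum of the $L$ with $L_-\ne I$ is $I$.
- Every element of $\mathcal L$ is an infimum of meet-irreducible elements.
- A completely distributive Boolean algebra is atomic.

Power's complex has as vertices the meet-irreducible projections $u\ne I$. They carry the topology generated by the sets $\{u\ge L\}$, for $L\in\mathcal L$, and their complements. Two vertices $u\le v$ are joined when some neighbourhood of $u$ lies entirely below some neighbourhood of $v$, and the simplices are the complete subgraphs. The integral homology of this complex is $H_*^{sp}(\mathcal L)$.

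**Theorem 3.4.** *If $\mathcal L$ is completely distributive and $H_1^{sp}(\mathcal L)=0$, then $H_1^{ms}(\mathcal L)=0$.*

*Proof.* Let $c$ be a bounded functional vanishing on $B_1$. Choose a sequence $(L_i)$ in $\mathcal L$ with supremum $I$ and $(L_i)_-\ne I$. For each $n$, either $L_i\le D_n$ or $D_n\le(L_i)_-$. So, after null sets are discarded, $L_i\times(L_i)_-^\perp$ lies in the graph of the order. Lemma 3.3 gives bounded functions $f_i$ such that $c=\nabla f_i$ on the chains in $L_i\times L_i$, and the spectral projections of $f_i-f_j$ within $L_iL_j$ belong to $\mathcal L$.

These spectral projections form an atomic Boolean algebra, so $f_i-f_j$ is countably valued on $L_iL_j$. Say that a vertex $u$ *lies in* $L$ if $L\not\le u$. A vertex lies in a supremum exactly when it lies in some term, and in a finite product exactly when it lies in every factor. Every nonzero $L$ has a vertex lying in it.

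Thus a vertex $u$ lying in $L_iL_j$ lies in exactly one level set of $f_i-f_j$. Let $g_{ij}(u)$ be the corresponding value. Where they are defined, these numbers satisfy $g_{ij}(u)+g_{jk}(u)=g_{ik}(u)$, and $g_{ij}(u)=g_{ij}(v)$ for $u\le v$.

For each vertex $u$ choose $i(u)$ so that $u$ lies in $L_{i(u)}$. For $u\le v$ put $b(u,v)=g_{i(v)i(u)}(u)$. Then $b(u,w)=b(u,v)+b(v,w)$ for $u\le v\le w$. By hypothesis there is a function $a$ on the vertices with $b(u,v)=a(u)-a(v)$ on all edges.

Choose a vertex $v_j\ge(L_j)_-$. Then $L_j\le L_{i(v_j)}$. The open set $\{u\not\ge L_j\}$ lies below the open set $\{v\ge(L_j)_-\}$, so every vertex lying in $L_j$ is equal or joined to $v_j$. On $L_j$ put $f_j'=f_{i(v_j)}+a(v_j)$. At a vertex $u$ lying in $L_jL_k$, the value of $f'_j-f'_k$ is

$$b(u,v_j)+a(v_j)-b(u,v_k)-a(v_k)=0 .$$

Hence the $f'_j$ are restrictions of a single measurable function $f$.

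Every 1-chain is a norm convergent sum of chains carried by the sets $L_j\times L_j$. Therefore $c(\gamma)=\int(f(x)-f(y))\,d\gamma$, with the integrand bounded by $\|c\|$ almost everywhere. As in [13], we finish by truncating $f$. Let $f^{(r)}$ be its composition with the radial retraction onto the disc of radius $r$. This retraction does not increase distances, so $c(\gamma)=\lim_r\nabla f^{(r)}(\gamma)$ by dominated convergence. The limit is zero when $\gamma$ is a cycle. $\square$

Next let $(X_k,m_k)$ be models for lattices $\mathcal L_k$. The product space, with the product order and measure, is a model for the infinite tensor product $\mathcal L=\bigotimes\mathcal L_k$ on $L^2(\prod m_k)$. Write $\mathcal L^{(k)}$ for the tensor product of the first $k$ factors.

Let $\pi_k$ be the map on chains induced by projection onto the first $k$ coordinates. For a chain $\gamma$ of $\mathcal L^{(k)}$, let $\iota_k\gamma$ be the image of $\gamma\otimes\prod_{j>k}m_j$ under

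$$(x_0,\dots,x_n,t)\mapsto((x_0,t),\dots,(x_n,t)).$$

**Theorem 3.5.** *For every chain $\gamma$ we have $\iota_k\pi_k\gamma\to\gamma$. Each $H_n^{ms}(\mathcal L^{(k)})$ is a direct summand of $H_n^{ms}(\mathcal L)$, and the map*

$$H_n^{ms}(\mathcal L)\to\varprojlim H_n^{ms}(\mathcal L^{(k)})$$

*is injective. If every $\mathcal L^{(k)}$ is synthetic, then so is $\mathcal L$.*

*Proof.* Both $\pi_k$ and $\iota_k$ commute with $\partial$ and preserve convergence, so they act on homology. Also $\pi_k\iota_k$ is the identity.

The load densities of the chains $\iota_k\pi_k\gamma$ are dominated by conditional expectations of the load density of $\gamma$, so they are uniformly integrable. On any box of cylinders these chains eventually agree with $\gamma$. This proves convergence. If $\pi_k\gamma\in\overline B_n$ for all $k$, it follows that every cocycle annihilates $\gamma$.

Finally let $T\in\mathrm{Alg}\,\mathcal L$, and let $T_k$ be its compression to the functions of the first $k$ variables. Then $T_k\in\mathrm{Alg}\,\mathcal L^{(k)}$ and $T_k\otimes I\to T$ weak star. Since $T_\gamma\otimes I=T_{\iota_k\gamma}$, the last assertion follows. $\square$

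For digraph factors, then, the classical Künneth formula decides in every degree whether $H_n^{ms}(\mathcal L)$ vanishes.

**Example 3.6.** Let $\tau$ be an ergodic nonsingular automorphism of a nonatomic standard probability space $(\Omega,\mu)$. Order $\Omega\times\{0,1\}$ by

$$(x,0)<(x,1),\qquad(\tau x,0)<(x,1).$$

Chains on the diagonal are boundaries. Modulo these, a 1-chain is a pair $(\alpha,\beta)$ of absolutely continuous measures on $\Omega$, one for each family of edges. It is a cycle exactly when $\alpha=-\beta$ and $\beta$ is $\tau$-invariant.

Partition $\Omega$ into three sets $E_i$ with $\tau E_i\cap E_i$ null. Then $\beta(\Omega)$ is the sum of the values of the chain on the boxes $(\tau E_i\times\{0\})\times(E_i\times\{1\})$, so it is a cocycle. Hence $H_1^{ms}=\mathbb C$ if $\tau$ preserves a probability measure equivalent to $\mu$, and $H_1^{ms}=0$ otherwise.

## 4. The Main Result

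Let $\mathcal A$ be a weak star closed algebra containing a masa, and let $\mathcal L=\mathrm{Lat}\,\mathcal A$. Write $Z^1(\mathcal A)$ for its weak star continuous derivations, and $B^1_{ess}(\mathcal A)$ for those which are point weak star limits of nets of inner derivations. Following [13], put $\mathrm{Hoch}^1_{ess}(\mathcal A)=Z^1(\mathcal A)/B^1_{ess}(\mathcal A)$. Let $Z_0^1(\mathcal A)$ consist of the members of $Z^1(\mathcal A)$ which vanish on $\mathcal A_{\min}$.

A weak star continuous derivation from a hyperfinite von Neumann algebra into a dual normal bimodule is inner [11]. Applying this to $\mathcal L'$, we may subtract an inner derivation from any $\delta\in Z^1(\mathcal A)$ so that it vanishes on $\mathcal L'$. We then call $\delta$ *normalised*. A normalised derivation is an $\mathcal L'$-bimodule map. The normalised inner derivations are the maps $\delta_f(T)=fT-Tf$ with $f\in\mathcal L''$.

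For normalised $\delta$, we show below that $\gamma\mapsto\langle\delta(T_\gamma)1,1\rangle$ extends to a 1-cocycle $c_\delta$, whose periods depend only on the class of $\delta$. This defines the *period map*.

**Theorem 4.1.** *The period map gives an exact sequence*

$$0\to Z^1_0(\mathcal A)\to \mathrm{Hoch}^1_{ess}(\mathcal A)\to \mathrm{Hom}(H_1^{ms}(\mathcal L),\mathbb C).$$

For a projection $E$ in the core, let $N(E)$ be the join of the least projection in $\mathcal L$ above $E$ and the least projection in $\mathcal L^\perp$ above $E$. Say that $\mathcal L$ has *finite diameter* if there is an integer $s$ with $N^s(E)=N^{s+1}(E)$ for all $E$.

**Theorem 4.2.** *Every derivation in $B^1_{ess}(\mathcal A)$ is inner if and only if $\mathcal L$ has finite diameter.*

**Corollary 4.3.** *Let $\mathcal L$ be synthetic with $H_1^{ms}(\mathcal L)=0$. Then $\mathrm{Hoch}^1_{ess}(\mathrm{Alg}\,\mathcal L)=0$. Moreover, all weak star continuous derivations of $\mathrm{Alg}\,\mathcal L$ are inner if and only if $\mathcal L$ has finite diameter.*

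By Theorem 3.4, this includes Theorem 4.1 of [13]. For the lattices considered there we can also identify the range of the period map. The *cut norm* of a 1-chain is $\|\gamma\|_\square=\sup|\gamma(E\times E')|$, taken over Borel sets $E,E'$.

**Theorem 4.4.** *Let $\mathcal L$ be completely distributive. Taking periods identifies $\mathrm{Hoch}^1_{ess}(\mathrm{Alg}\,\mathcal L)$ with the space of linear functionals on $Z_1$ which vanish on $B_1$ and are bounded in the cut norm. In particular this group is zero if and only if $B_1$ is dense in $Z_1$ for the cut norm.*

For $S\in F\mathcal AF$ and $\xi,\eta\in L^2(m)$, the *form* of the triple $(S,\xi,\eta)$ is

$$\beta(f,g)=\langle fSg\xi,\eta\rangle\qquad(f,g\in L^\infty(m)).$$

By Lemma 2.3 every 1-chain, viewed as a bilinear form, is the form of a triple.

**Lemma 4.5.** *Let $\delta$ be normalised. The forms of triples make up a vector space, on which $c_\delta(\beta)=\langle\delta(S)\xi,\eta\rangle$ is a well-defined linear functional. If $\delta\in B^1_{ess}(\mathcal A)$ and $\beta(f,1)=\beta(1,f)$ for all $f$, then $c_\delta(\beta)=0$.*

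*Proof.* Given finitely many triples $(S_i,\xi_i,\eta_i)$, put $\zeta=1+\sum(|\xi_i|+|\eta_i|)$. Write $\xi_i=g_i\zeta$ and $\eta_i=\bar f_i\zeta$, and let $S=\sum f_iS_ig_i$. The sum of the forms is the form of $(S,\zeta,\zeta)$, and

$$\sum_i\langle\delta(S_i)\xi_i,\eta_i\rangle=\langle\delta(S)\zeta,\zeta\rangle .$$

If the sum of the forms is zero then $S=0$, because $\zeta$ is cyclic for $L^\infty(m)$. This proves the first assertion.

For the second, represent $\beta$ by $(S,\zeta,\zeta)$ with $\zeta>0$. The hypothesis says that $S\zeta=h\zeta$ and $S^*\zeta=\bar h\zeta$ for a measurable function $h$. Put

$$u=(1+|h|)^{1/2},\qquad\zeta'=u\zeta,\qquad S'=u^{-1}Su^{-1}-hu^{-2}F .$$

Then $\zeta'\in L^2(m)$, $S'\in F\mathcal AF$, and $S'\zeta'=S'^*\zeta'=0$. So the functional $\Phi\mapsto\langle\Phi(S')\zeta',\zeta'\rangle$ annihilates every inner derivation, and hence annihilates $\delta$. Its value at $\delta$ is $c_\delta(\beta)$. $\square$

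**Lemma 4.6.** *For normalised $\delta$, the restriction of $c_\delta$ to $C_1$ is a cocycle of norm at most $\|\delta\|$.*

*Proof.* The norm bound follows from Lemma 2.3.

To prove continuity, suppose that $\gamma_k\to0$, with load densities $w_k$. Given $\varepsilon>0$, choose $r$ such that $\int_{\{w_k>r\}}w_k\,dm\le\varepsilon$ for all $k$. Let $\gamma_k'$ be the restriction of $\gamma_k$ to $\{w_k\le r\}^2$, so that $\|\gamma_k-\gamma_k'\|\le\varepsilon$.

By Lemma 2.4, any subsequence has a further subsequence along which $\gamma'_k\to\gamma'$, and then $\|\gamma'\|\le\varepsilon$. Along it the operators $T_{\gamma_k'}$ are bounded by $r$ and converge weak star to $T_{\gamma'}$. Thus $c_\delta(\gamma_k')\to c_\delta(\gamma')$. It follows that $\limsup|c_\delta(\gamma_k)|\le2\varepsilon\|\delta\|$, so $c_\delta(\gamma_k)\to0$.

It remains to show that $c_\delta(\partial\sigma)=0$ for a positive 2-chain $\sigma$. Let $p_i$ be the densities of its marginals, and let $\sigma_{ij}$ be its two-variable marginals. The operator $S_{ij}=S_{\sigma_{ij}}$ is a conditional expectation:

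$$S_{ij}(h\sqrt{p_j})=\mathbb E_\sigma[h(x_j)\mid x_i]\,\sqrt{p_i}.$$

Suppose that $x_0$ and $x_2$ are conditionally independent given $x_1$. Then $S_{02}=S_{01}S_{12}$. Also $S_{12}\sqrt{p_2}=\sqrt{p_1}=S_{01}^*\sqrt{p_0}$. The derivation identity now gives $c_\delta(\sigma_{02})=c_\delta(\sigma_{01})+c_\delta(\sigma_{12})$, as required.

For general $\sigma$, split it according to the cylinder of length $k$ containing $x_0$. Replace each piece by the conditionally independent 2-chain with the same $(0,1)$ and $(1,2)$ marginals, and let $\sigma_k$ be the sum of the new pieces. Then $\sigma_k$ has the same load as $\sigma$. It agrees with $\sigma$ on every box whose first side is a cylinder of length at most $k$. Hence $\partial\sigma_k\to\partial\sigma$, and continuity completes the proof. $\square$

These lemmas show that the period map is well defined on $\mathrm{Hoch}^1_{ess}(\mathcal A)$. Note also that for a pseudo-integral operator and $\xi,\eta\in L^2(m)$,

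$$\langle\delta(T_\gamma)\xi,\eta\rangle=c_\delta\big(\overline{\eta(x)}\,\xi(y)\,\gamma\big).\tag{4.1}$$

By Proposition 2.2, therefore, $c_\delta$ vanishes on $C_1$ exactly when $\delta\in Z_0^1(\mathcal A)$.

**The proof of Theorem 4.1**

Let $\delta$ be normalised with zero periods. For $T\in\mathcal A$ and $\omega\in B(H)_*$, choose a chain $\gamma$ satisfying (2.1). Two such chains differ by a cycle, so $c_\delta(\gamma)$ depends only on $T$ and $\omega$. The dependence is bilinear, and Theorem 2.5 bounds it by $K\|\delta\|\|T\|\|\omega\|$. Hence there is a bounded linear map $\delta':\mathcal A\to B(H)$ with

$$\omega(\delta'(T))=c_\delta(\gamma).$$

*The map $\delta'$ is weak star continuous.* Fix $\omega$, and let $T_k\to T$ weak star in the unit ball. Theorem 2.5 provides chains $\gamma_k$ for the $T_k$ whose load densities are bounded in a single space $L^{3/2}(\nu)$. By Lemma 2.4, every subsequence has a further subsequence converging to a chain $\gamma$, and this chain satisfies (2.1) for $T$. Lemma 4.6 gives $\omega(\delta'(T_k))\to\omega(\delta'(T))$. The unit ball is weak star metrisable, so the Krein–Smulian theorem applies.

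*The map $\delta'$ is a point weak star limit of derivations $\delta_f$.* A functional which is continuous for the point weak star topology has the form $\Phi\mapsto\sum_{i=1}^n\omega_i(\Phi(T_i))$. If it annihilates every $\delta_f$, then the sum of the chains associated with the pairs $(T_i,\omega_i)$ is a cycle. So the functional annihilates $\delta'$, and the Hahn–Banach theorem proves the claim. In particular $\delta'$ is a normalised derivation of $\mathcal A$ into itself, and $\delta'\in B^1_{ess}(\mathcal A)$.

*The maps $\delta$ and $\delta'$ agree on $\mathcal A_{\min}$.* For $T=T_\gamma$ and $\omega=\langle\,\cdot\,\xi,\eta\rangle$ with $\xi,\eta\in L^2(m)$, the chain $\overline{\eta(x)}\xi(y)\gamma$ satisfies (2.1). By (4.1), $\delta'(T_\gamma)=\delta(T_\gamma)$. Now apply Proposition 2.2.

Thus $\delta=\delta'+(\delta-\delta')$, with the second term in $Z_0^1(\mathcal A)$. Members of $Z^1_0(\mathcal A)$ have zero periods, so the sequence is exact at $\mathrm{Hoch}^1_{ess}(\mathcal A)$.

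Finally suppose that $\delta\in Z_0^1(\mathcal A)\cap B^1_{ess}(\mathcal A)$. Let $T\in F\mathcal AF$ and $\xi,\eta\in L^2(m)$, and choose $\gamma$ satisfying (2.1) for $\omega=\langle\,\cdot\,\xi,\eta\rangle$. The form of $(T,\xi,\eta)$ minus $\gamma$ satisfies the last hypothesis of Lemma 4.5. Hence

$$\langle\delta(T)\xi,\eta\rangle=c_\delta(\gamma)=0 .$$

So $\delta$ vanishes on $F\mathcal AF$. This corner generates $\mathcal A$ as a weak star closed $\mathcal L'$-bimodule, and therefore $\delta=0$. $\square$

**The proof of Theorem 4.2**

Let $\mathcal Z$ be the von Neumann algebra generated by $\mathcal L\cap\mathcal L^\perp$. It is the kernel of both $f\mapsto\nabla f$ and $f\mapsto\delta_f$.

Suppose that $N^s=N^{s+1}$. Let $f$ be real, and put $r=\|\nabla f\|$. Then $|f(x)-f(y)|\le r$ almost everywhere for every 1-chain. So each $T_\gamma$, and its adjoint, maps $L^2(\{f\le t\})$ into $L^2(\{f\le t+r\})$. By Theorem 2.1 this means that $N(\{f\le t\})\le\{f\le t+r\}$. The projections $Z_t=N^s(\{f\le t\})$ lie in $\mathcal Z$, and

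$$\{f\le t\}\le Z_t\le\{f\le t+sr\}.$$

Hence $z(x)=\inf\{t\in\mathbb Q:x\in Z_t\}$ defines an element of $\mathcal Z$ with $\|f-z\|\le sr$.

It follows that $\nabla:L^\infty(m)\to C_1^*$ has closed range. It is the adjoint of $-\partial$, so its range is the annihilator of $Z_1$. If $\delta\in B^1_{ess}(\mathcal A)$ is normalised, we therefore have $c_\delta=\nabla f$ for some $f$. Then $\delta-\delta_f$ lies in $Z^1_0(\mathcal A)\cap B^1_{ess}(\mathcal A)$, which is zero by Theorem 4.1.

Conversely, suppose that $E'=N^{s+1}(E)-N^s(E)\ne0$, and put $f=\sum_{j=0}^s(I-N^j(E))$. Every element of $\mathcal A$ is block tridiagonal for the spectral projections of $f$, so $\|\delta_f\|\le2$. On the other hand $f=0$ on $E$ and $f=s+1$ on $E'$, while any projection of $\mathcal Z$ containing $E$ contains $E'$. So $\mathrm{dist}(f,\mathcal Z)\ge(s+1)/2$.

If this happens for every $s$, the derivations $\delta_f$ do not form a norm closed space. A derivation in the norm closure but outside this space is normalised, belongs to $B^1_{ess}(\mathcal A)$, and is not inner. $\square$

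**The proof of Theorem 4.4**

Let $\mathcal A=\mathrm{Alg}\,\mathcal L$. The period map is injective by Theorem 4.1, since $\mathcal L$ is synthetic.

A chain $\gamma$ is a separately normal bilinear form on $L^\infty(m)$, of norm at most $16\|\gamma\|_\square$. Grothendieck's theorem for normal forms [9] gives unit vectors $\xi,\eta\in L^2(m)$ and an absolute constant $K_1$ with

$$\Big|\int f(x)g(y)\,d\gamma\Big|\le K_1\|\gamma\|_\square\,\|f\eta\|\,\|g\xi\| .$$

So $\gamma$ is the form of $(S,\xi,\eta)$ for an operator $S$ which lives on the supports of $\xi$ and $\eta$ and has norm at most $K_1\|\gamma\|_\square$. As $\gamma$ vanishes on $L^\perp\times L$ for $L\in\mathcal L$, we have $S\in F\mathcal AF$. Hence $|c_\delta(\gamma)|\le K_1\|\delta\|\|\gamma\|_\square$.

Conversely, take a functional of the stated kind and extend it to $c$ on $C_1$ with $|c(\gamma)|\le C\|\gamma\|_\square$. Choose $L_i$ and $f_i$ as in the first paragraph of the proof of Theorem 3.4. Put $R_i=L_i\prod_{j<i}L_j^\perp$ and

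$$\delta_n(T)=\sum_{i\le n}[f_i,TR_i].$$

This is a weak star continuous $\mathcal L'$-bimodule map on $\mathcal A$. For $\xi,\eta\in L^2(m)$, the number $\langle\delta_n(T_\gamma)\xi,\eta\rangle$ is the value of $c$ on the part of $\overline{\eta(x)}\xi(y)\gamma$ where $y\in R_1\cup\dots\cup R_n$. This chain has cut norm at most $\|T_\gamma\|\|\xi\|\|\eta\|$. So $\|\delta_n(T_\gamma)\|\le C\|T_\gamma\|$.

The rank one operators in $F\mathcal AF$ span a weak star dense subspace [4, Chapter 23], and they are norm limits of pseudo-integral operators. Their closed span consists of compact operators, so its bidual is $F\mathcal AF$. Goldstine's theorem now extends the bound to $F\mathcal AF$. Every vector of $H$ is the image of a vector of the same norm in $FH$ under a partial isometry in $\mathcal L'F$. The bimodule property therefore gives $\|\delta_n\|\le C$ on $\mathcal A$.

Hence $\delta(T)=\sum_i[f_i,TR_i]$ converges strongly and defines a weak star continuous map. Since $f_i-f_j$ commutes with $L_iL_j\mathcal AL_iL_j$, we have $\delta(T)L_i=[f_i,TL_i]$ for every $i$. It follows that $\delta$ is a derivation and that $c_\delta=c$. The last assertion follows from the Hahn–Banach theorem. $\square$

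**Examples 4.7.** (a) Let $\mathcal L$ be an infinite tensor product of completely distributive lattices with $H_1^{sp}(\mathcal L_k)=0$. The finite products are completely distributive, and their first spectral homology vanishes by Power's Künneth formula [13, Theorem 3.9]. Theorems 3.4, 3.5 and 4.1 give $\mathrm{Hoch}^1_{ess}(\mathrm{Alg}\,\mathcal L)=0$.

(b) Let $G$ be a finite connected partially ordered set with a strictly positive probability measure, and let $\mathcal A$ be the algebra of the model $G^{\mathbb N}$. We claim that

$$Z^1(\mathcal A)/\{\text{inner derivations}\}\ \cong\ \ell^1\big(\mathbb N;H^1(G;\mathbb C)\big).$$

Any two points of $G^k$ are joined by a zigzag $a_0\le a_1\ge a_2\le\cdots$ whose length is bounded independently of $k$. By the zero–one law the lattice has finite diameter, so the left side equals $\mathrm{Hoch}^1_{ess}(\mathcal A)$.

Since $H_1(G^k)=H_1(G)^k$, Theorems 3.5 and 4.1 show that the class of a normalised $\delta$ is determined by a sequence $(c_k)$ in $H^1(G;\mathbb C)$. Take a closed zigzag $z$ in $G$ of even length $l$. Running through it forwards or backwards in each of the first $n$ coordinates gives a cycle of norm at most $l$. Hence

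$$\Big|\sum_{k\le n}\pm c_k(z)\Big|\le l\,\|\delta\|$$

for all choices of signs. Finitely many such zigzags span $H_1(G)$, so $(c_k)$ is summable.

Conversely, a summable sequence lifts to a summable sequence of simplicial cocycles on $G$. The corresponding Schur multiplier derivations of the separate factors have a norm convergent sum, with the prescribed periods.

In (b) the only obstruction is homological, and for a tridiagonal algebra the only obstruction is infinite diameter. The next example has only the remaining obstruction.

**Example 4.8.** *There is a lattice of finite diameter with $H_1^{ms}(\mathcal L)=0$ and $\mathrm{Hoch}^1_{ess}(\mathrm{Alg}\,\mathcal L)\ne0$.*

Let $(v_i)$ be dense in the unit sphere $\Sigma\subseteq\mathbb R^3$. Let $X$ be the disjoint union of two atoms $o,o'$ and copies $P,Q,E_1,E_2,\dots$ of $\mathbb R^3$ with the Lebesgue measure class. For $q\in Q$ write $q_i$ for the corresponding point of $E_i$. Order $X$ as follows.

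- For $p\in P$ and $q\in Q$, set $p<q$ if $|p-q|=1$.
- Set $q+v_i<q_i<q$, where $q+v_i$ is taken in $P$.
- Make $o$ the least point of $X\setminus P$, and $o'$ the greatest point of $X\setminus Q$.

This is a partial order. It is determined by the decreasing sets generated by the two atoms and by the closed rational balls in each copy of $\mathbb R^3$. Every point is comparable with $o$ or $o'$, so the diameter is finite.

*The homology vanishes.* Let $c$ be a 1-cocycle. Lemma 3.3(i) gives bounded potentials for $c$ on $X\setminus P$ and on $X\setminus Q$. On the overlap they differ by a constant, because $o$ is its least point. After subtracting some $\nabla f$, we may therefore assume that $c$ vanishes on all chains carried by the complement of $P\times Q$. Using 2-chains on the triples $(q+v_i,q_i,q)$, we see that $c$ also vanishes on the chains carried by each graph $\{p=q+v_i\}$.

Let $\gamma$ be a positive chain on $P\times Q$. Translating both coordinates by the same small Gaussian vector approximates $\gamma$, with loads converging in norm. So we may suppose that $(p-q,q)$ has distribution $k(u,q)\,d\kappa(u)\,dq$, for a measure $\kappa$ on $\Sigma$. Replace $u$ by the nearest of $v_1,\dots,v_n$. The resulting chains lie on finitely many of the graphs above and converge weakly to $\gamma$. Their loads converge in norm, by continuity of translation in $L^1$ and dominated convergence. Hence they converge to $\gamma$ in our sense, and $c(\gamma)=0$. Thus $H_1^{ms}(\mathcal L)=0$.

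*There is an outer derivation.* Choose $\phi\in C_c^\infty(\mathbb R^3)$ equal to $|u|-1$ near $\Sigma$. Let $\Phi$ be the Schur multiplier with symbol $\phi(p-q)$. It is an integrable average of conjugations by characters, so it is a weak star continuous masa bimodule map. For $T\in\mathrm{Alg}\,\mathcal L$ put $\delta(T)=\Phi(PTQ)$. For $S,T\in\mathrm{Alg}\,\mathcal L$,

$$PSTQ=(PSP)(PTQ)+(PSQ)(QTQ)+\sum_i(PSE_i)(E_iTQ).$$

Here $PSP$ and $QTQ$ are multiplication operators. The $i$th term of the sum is a weighted translation by $v_i$, which $\Phi$ annihilates. It follows that $\delta$ is a derivation. It vanishes on all pseudo-integral operators, so $\delta\in Z_0^1(\mathrm{Alg}\,\mathcal L)$.

Let $\sigma$ be normalised surface measure on $\Sigma$, and consider the distribution

$$\psi\mapsto\frac{d}{dr}\Big|_{r=1}\int\psi(ru)\,d\sigma(u).$$

It is supported on $\Sigma$, and its Fourier transform $\cos|t|-\sin|t|/|t|$ is bounded. Convolution by it is therefore a bounded operator $T$ from $L^2(Q)$ to $L^2(P)$. For compact $B\subseteq Q$ it maps $L^2(B)$ into $L^2(B+\Sigma)$, so $T\in\mathrm{Alg}\,\mathcal L$ by regularity. The product of $\phi$ with this distribution is $\sigma$, so $\delta(T)\ne0$. By Theorem 4.1, $\delta\notin B^1_{ess}(\mathrm{Alg}\,\mathcal L)$. $\square$

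## 5. Final Remarks

In Example 4.8 every weak star continuous derivation of $\mathcal A_{\min}$ is inner, while $\mathrm{Alg}\,\mathcal L$ has nonzero essential cohomology. These two algebras have the same lattice. So no invariant of the lattice alone can compute $\mathrm{Hoch}^1_{ess}$ for all weak star closed algebras containing a masa, and a term such as $Z_0^1(\mathcal A)$ in Theorem 4.1 is unavoidable.

Our cohomological results concern weak star continuous derivations only. The groups $H_n^{ms}$ are defined in all degrees, and Theorem 3.5 holds in all degrees, but we claim nothing about Hochschild cohomology for $n\ge2$. The proof of Theorem 2.5 depends on the fact that the norm of $\delta_f$ is controlled by the supremum of its symbol, and we have no substitute for this in higher degrees. Nor have we extended the theorem of [13] on Schur automorphisms, which involves integral homology.

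For $\mathcal A=\mathrm{Alg}\,\mathcal L$ the periods are always bounded in the cut norm, by the first half of the proof of Theorem 4.4. It would be interesting to know for which lattices, beyond the completely distributive ones, every cocycle with this bound comes from a weak star continuous derivation.
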